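\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bG}{\mathbf G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cT}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\ML}{\widehat M_{\mathsf{ML}}}
\newcommand{\Eopt}{\mathcal E^*}
\newcommand{\Eml}{\mathcal E_{\mathsf{ML}}}

\title{The planted matching problem:\\ Critical window and finite-size scaling of the optimal error}
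\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A perfect matching is hidden in an $n\times n$ bipartite graph of average degree $d$, with edge weights of law $\mathcal P$ on the matching and $\mathcal Q$ elsewhere. Ding, Wu, Xu and Yang located the threshold for almost perfect recovery at $\sqrt d\,B(\mathcal P,\mathcal Q)=1$, where $B$ is the Bhattacharyya coefficient, and bounded the number of errors there by $O(\sqrt{n\log n})$. Under a third moment condition, we determine the optimal expected number of errors within constant factors, simultaneously in $n$ and in the distance to the threshold. At the threshold it is of order $\log n$. For finite $n$ the transition takes place in the shifted window $\sqrt d\,B=1+\pi^2\sigma^2/(2\log^2n)+O(\log^{-3}n)$, where $\sigma^2$ is an explicit variance. Maximum likelihood is optimal within a constant factor throughout. Below the window we find the exact asymptotics of the optimal error and a compound Poisson limit for the error of maximum likelihood. For exponential weights at the threshold $\lambda=4$, the optimal expected number of errors is $(\frac23+o(1))\log n$, and the matching is recovered exactly with probability tending to $e^{1/4}/2$.
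\end{abstract}

\section{Introduction}

The following problem goes back to work of Chertkov et al.\ \cite{CKKVZ} on particle tracking.

\begin{definition}[Planted matching]
Let $M^*$ be a uniformly random perfect matching of $K_{n,n}$. The observed graph $G$ contains $M^*$, and contains each other edge of $K_{n,n}$ independently with probability $d/n$. Its edges carry independent weights $W_e$, of law $\mathcal P$ for $e\in M^*$ and of law $\mathcal Q$ otherwise.
\end{definition}

We allow $d$, $\mathcal P$ and $\mathcal Q$ to depend on $n$. Two cases have received most attention. In the \emph{sparse model}, $d$ is of constant order and $\mathcal P,\mathcal Q$ are fixed. In the \emph{exponential model}, $d=n$, $\mathcal P=\exp(\lambda)$ and $\mathcal Q=\exp(1/n)$.

An estimator is any set of edges $\widehat M$ computed from $G$. Let $\ML$ be a perfect matching of maximum likelihood, with ties broken arbitrarily. We count errors without normalizing by $n$:
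\[
\Eopt=\inf_{\widehat M}\E|\widehat M\sd M^*|,\qquad \Eml=\E|\ML\sd M^*|.
\]
Let $f,g$ be densities of $\mathcal P,\mathcal Q$ with respect to a common measure, and put
\[
B=\int\sqrt{fg},\qquad \theta=\log(\sqrt d\,B).
\]

For the exponential model, Moharrami, Moore and Xu \cite{MMX} showed that $\Eml=O(1)$ for $\lambda>4$ and $\Eml=O(\sqrt n)$ for $\lambda=4$, and computed $\lim\Eml/n$ for $\lambda<4$. Semerjian, Sicuro and Zdeborov\'a \cite{SSZ} predicted that $\theta=0$ is the threshold for general weights. Ding, Wu, Xu and Yang \cite{DWXY} proved this. They showed that $\Eml=O(n\theta_++\sqrt{n\log n})$ always, and that $\Eopt=\Omega(n)$ for fixed $\theta>0$ in the sparse model and in a class of dense models. For the exponential model with $\lambda=4-\epsilon$ and $n\ge n_0(\epsilon)$, they placed $\Eopt/n$ between $e^{-C/\sqrt\epsilon}$ and $C\epsilon^{-3}e^{-2\pi/\sqrt\epsilon}$.

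These lower bounds fix the distance to the threshold before letting $n\to\infty$. They leave open how many errors must be made at the threshold, and where the transition is for a given $n$. We answer both questions.

\subsection{Main results}

Let $\nu$ be the law of $\frac12\log\frac{f(W)}{d\,g(W)}$ when $W$ has density $\sqrt{fg}/B$. Write $\mu$ and $\sigma^2$ for its mean and variance.

\begin{assumption}\label{ass}
For some $K\ge1$ we have $|\theta|\le K$, $\int|x|^3\dd\nu\le K$ and $\sigma\ge1/K$.
\end{assumption}

Since $\int e^x\dd\nu\le e^{-\theta}$ and $\int e^{-x}\dd\nu\le\sqrt d/B$, the assumption holds in the sparse model unless $f/g$ is constant on $\{fg>0\}$. Theorem~\ref{thm:flat} treats that case. The assumption also holds in the exponential model for $\lambda$ in compact subsets of $(0,\infty)$. The constants $c,C$, and those implied by $\lesssim$ and $\asymp$, depend only on $K$. Define
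\[
L=\frac{\pi\sigma}{\sqrt{2\theta}}\quad\text{if }\theta>0,\qquad L=\infty\quad\text{if }\theta\le0 .
\]

\begin{theorem}[Order of the optimal error]\label{thm:order}
Under Assumption~\ref{ass}, for all $n\ge n_0(K)$ we have $\Eopt\asymp\Eml\asymp\Psi$, where
\[
\Psi=\begin{cases}
\min\{\log n,\ |\theta|^{-1/2}\}, & \theta\le0,\\[4pt]
\dfrac{L^2\log n}{(1+L-\log n)^2}, & \theta>0,\ L\ge\log n,\\[10pt]
n\,L^3e^{-L}, & \theta>0,\ L\le\log n.
\end{cases}
\]
\end{theorem}

Thus the error at the threshold is of order $\log n$, and it remains polylogarithmic until $L$ comes down to $\log n$. We call $L=\log n+O(1)$, or equivalently
\[
\theta=\frac{\pi^2\sigma^2}{2\log^2n}+O\Big(\frac1{\log^3n}\Big),
\]
the \emph{critical window}. There the error is of order $\log^3n$. ``Below'' and ``above'' the window refer to smaller and larger $\theta$.

Below the window we obtain the leading constant. For $0<H<L$ let
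\begin{equation}\label{eq:Phi}
\Phi(H)=\frac{4H}{\sigma^2}\sum_{j\ge1}\frac{\pi^2j^2}{(\pi^2j^2-z^2)^2}
=\frac H{\sigma^2}\Big(\frac1{\sin^2z}-\frac{\cot z}z\Big),\qquad z^2=\frac{2\theta H^2}{\sigma^2}.
\end{equation}
A law is \emph{non-lattice} if it is not supported on an arithmetic progression.

\begin{theorem}[Scaling function]\label{thm:exact}
Let $n\to\infty$ under Assumption~\ref{ass} with $K$ fixed. Suppose that $\theta\to0$, that $L-\log n\to\infty$, and that $\nu$ converges weakly to a non-lattice law. Then
\[
\Eopt=(1+o(1))\,\Phi(\log n),\qquad \Eml=(1+o(1))\,\Phi(\log n).
\]
In particular, both are $(1+o(1))\frac{2\log n}{3\sigma^2}$ when $\sqrt d\,B=1$.
\end{theorem}

The window is also where the typical number of errors changes, from bounded to much larger than $\log^3n$.

\begin{theorem}[Typical error]\label{thm:typical}
Let Assumption~\ref{ass} hold with $K$ fixed.
\begin{enumerate}
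\item[(a)] If $L-\log n\to\infty$, then $|\ML\sd M^*|$ is tight. Suppose also that $\theta\to\theta_\infty$ and that $\nu$ converges weakly to an atomless law $\nu_\infty$. Then $|\ML\sd M^*|$ converges in law to $\sum_{k\ge2}2k\,\Pi_k$, where the $\Pi_k$ are independent Poisson variables with means
\[
a_k=k^{-1}e^{2k\theta_\infty}\,\E[e^{-S};\,S>0],\qquad S=\textstyle\sum_{i\le k}(X_i-X_i'),
\]
and the $X_i,X_i'$ are independent with law $\nu_\infty$.
\item[(b)] If $L\le\log n$, then for every estimator and every $a>0$,
\[
\P\big\{|\widehat M\sd M^*|\le a\,nL^3e^{-L}\big\}\lesssim\sqrt a+(ne^{-L})^{-1/8}.
\]
\end{enumerate}
\end{theorem}

\begin{corollary}[Exponential model]\label{cor}
Let $\lambda=4-\epsilon$ and $n\to\infty$.
\begin{enumerate}
\item[(a)] If $\epsilon=4z^2/\log^2n$ with $z\in[0,\pi)$ fixed, then $\Eopt$ and $\Eml$ are both asymptotic to $\big(\frac1{\sin^2z}-\frac{\cot z}z\big)\log n$, read as $\frac23\log n$ at $z=0$. Moreover, $\P\{\ML=M^*\}\to e^{1/4}/2$.
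\item[(b)] Uniformly in $4\pi^2/\log^2n\le\epsilon\le1$, both $\Eopt$ and $\Eml$ are of order $n\epsilon^{-3/2}e^{-2\pi/\sqrt\epsilon}$.
\end{enumerate}
\end{corollary}

For maximum likelihood in the limit $n\to\infty$, the order in (b) was predicted in \cite{SSZ}. The corollary shows that it persists down to the window. When $\sigma=0$, as for unweighted graphs, the scaling is different.

\begin{theorem}[Constant likelihood ratio]\label{thm:flat}
If $\sigma=0$, $|\theta|\le K$ and $|\mu|\le K$, then for $n\ge n_0(K)$,
\[
\Eopt\asymp\Eml\asymp\min\{n^{1/3},|\theta|^{-1}\}+n\theta_+^2 .
\]
\end{theorem}

For unweighted graphs and fixed $\theta>0$, the bounds of \cite{DWXY} are $\Omega(n\theta^8)$ and $O(n\theta)$. The upper bound $O(n\theta^2)$ follows from the pruning analysis of \cite{GSXY}; see also \cite{CDL}. The scale $n^{1/3}$ is that of the critical random digraph \cite{LS}.

\begin{remark}
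We do not identify the leading constant inside or above the window, and we do not treat the crossover in which $\sigma>0$ tends to zero with $n$.
\end{remark}

\subsection{Proof techniques}

Errors come from cycles that alternate between planted and unplanted edges. After a change of measure, half the log-likelihood ratio along such a cycle is a centered random walk, and the number of candidates grows by a factor $e^\theta$ per step. Confining the walk to a strip of width $H$ costs $\pi^2\sigma^2/(2H^2)$ per step, so $L$ is the width at which cost and growth balance. On the other hand, about $ne^{-H}$ paths climb to height $H$, so the size of the graph imposes a width of $\log n$. The three regimes reflect which of the two widths is smaller.

This mechanism is the one behind the Brunet--Derrida shift \cite{BD}. For minimum mean-weight cycles and light paths in the complete graph, it was made rigorous by Ding \cite{Ding} and by Ding, Sun and Wilson \cite{DSW}, who found a shift of order $\log^{-2}n$ and a window of width $\log^{-3}n$. Mathieu and Wilson \cite{MW} obtained the limit law of the short cycles in that problem. From these works we take the idea of restricting second moments to cycles of bounded range and typical local times.

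Three further ingredients are needed here. For the upper bound, we give each edge a small bonus and reflect the walk at both sides of the strip. This bounds the total length of disjoint cycles by the overflow at the top. For the lower bound, we use a two-point argument in the manner of Assouad's lemma, with a random alternative chosen separately for each vertex. This replaces the construction of long cycles by sprinkling in \cite{DWXY}, and it loses only a constant factor. Finally, the walk estimates of \cite{DSW} use exponential steps. We obtain the estimates we need for general steps from three explicit test functions.

\subsection{Organization}

Section~\ref{sec:walk} introduces the random walk and states two lemmas about it, which are proved in Appendix~\ref{app:walk}. Sections~\ref{sec:pos} and~\ref{sec:neg} contain the upper and lower bounds. Section~\ref{sec:main} deduces Theorems~\ref{thm:order}--\ref{thm:typical} and Corollary~\ref{cor}. Appendix~\ref{app:flat} proves Theorem~\ref{thm:flat}.

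\section{Alternating cycles and a random walk}\label{sec:walk}

\subsection{Change of measure}

Give an edge $e\in G$ the \emph{score} $X_e=\frac12\log\frac{f(W_e)}{d\,g(W_e)}$, and put $X_e=-\infty$ for $e\notin G$. Condition on $M^*$. As in \cite{DWXY}, call its edges red and all other edges of $K_{n,n}$ blue. Direct blue edges from left to right and red edges from right to left. Paths and cycles are always simple and directed, so their colors alternate. An \emph{arc} is a subpath of a cycle. A path or cycle is \emph{live} if all its scores are finite. Sums over paths or cycles range over live ones.

Put $\Delta(e)=X_e-\mu$ for blue $e$ and $\Delta(e)=\mu-X_e$ for red $e$, and extend $\Delta$ additively to sets of edges. A path or rooted cycle with edges $e_1,\dots,e_t$ has \emph{profile} $S_j=\sum_{i\le j}\Delta(e_i)$, $0\le j\le t$, and \emph{range} $R_t=\max_jS_j-\min_jS_j$. If $\pi_G$ is the posterior and $\cC$ is a live cycle, then
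\begin{equation}\label{eq:bayes}
\pi_G(M^*\sd\cC)=e^{2\Delta(\cC)}\pi_G(M^*).
\end{equation}
Almost surely, $\ML\sd M^*$ is a vertex-disjoint union of live cycles. Each has $\Delta(\cC)\ge0$, since otherwise switching it back would increase the likelihood.

Let $\zeta,\zeta_1,\zeta_2,\dots$ be independent copies of $X-\mu$, where $X\sim\nu$. Under $\bP_x$, let $S$ be the walk
\[
S_j=x+\zeta_1-\zeta_2+\zeta_3-\dots\pm\zeta_j .
\]
For a path that starts with a red edge, all signs are reversed. On $\mathbb R$, the score of a blue edge has law $n^{-1}e^{\theta-x}\nu(\mathrm dx)$, and that of a red edge has law $e^{\theta+x}\nu(\mathrm dx)$. Fix a path or rooted cycle with $t$ edges, $t_{\mathsf b}$ of them blue. Then every function $F\ge0$ of its profile satisfies
\begin{equation}\label{eq:tilt}
\E[F;\text{live}]=n^{-t_{\mathsf b}}e^{\theta t+\mu(t-2t_{\mathsf b})}\,\bE_0[e^{-S_t}F],\qquad |t-2t_{\mathsf b}|\le1 .
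\end{equation}
There are at most $2n^{t_{\mathsf b}+1}$ paths with given $t$ and $t_{\mathsf b}$. For a vertex $v$ and even $t\ge4$, counting cycles gives
\begin{equation}\label{eq:cycles}
\E\sum_{\cC\text{ rooted at }v,\ |\cC|=t}F=\frac{p_t}n\,e^{\theta t}\,\bE_0[e^{-S_t}F],\qquad 1-\frac{t^2}n\le p_t\le1 .
\end{equation}

\subsection{The walk in a strip}

Let $H\ge1$ and $\theta_H=\pi^2\sigma^2/(2H^2)$. For a rate $\vartheta\in[-K,\theta_H)$, define the \emph{slack}
\[
s=s(H,\vartheta)=H^3(\theta_H-\vartheta_+).
\]
Let $L(\vartheta)$ be defined as $L$ is, with $\vartheta$ in place of $\theta$. Then $s\asymp\min\{H,L(\vartheta)-H\}$. In particular, a large slack forces $H$ to be large. Let $\tau$ be the first time the walk leaves $[0,H]$, and put
\[
\rho(x)=1+\min\{x,H-x\},\qquad \bG_xF=\sum_{t\ge0}e^{\vartheta t}\,\bE_x[F(S_t);\tau>t].
\]

\begin{lemma}\label{lem:green}
There is a constant $A_0$ such that the following holds if $s\ge A_0$, for every $x\in[0,H]$ and either sign of the first step.
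\begin{enumerate}
\item[(a)] $\bG_x[\rho e^{-\rho/2}]\lesssim\rho(x)$, \ $\bE_xe^{\vartheta\tau}\lesssim\rho(x)$ \ and \ $\bG_x1\lesssim H^3/s$. These bounds remain true if a drift $\eta\in[0,H^{-3}]$ is added to every step.
\item[(b)] $\bG_x\one_I\lesssim H\rho(x)$ for every interval $I$ of length one.
\end{enumerate}
\end{lemma}

Let $\chi_-(y)=e^{-|y|}$ and $\chi_+(y)=2e^{-y}\one\{y\ge0\}$, and define
\[
\Sigma_\pm(H)=\sum_{t\ge4\text{ even}}e^{\vartheta t}\,\bE_0[\chi_\pm(S_t);R_t\le H].
\]
For even $t$, time reversal shows that $(S_t,R_t)$ and $(-S_t,R_t)$ have the same law. Hence $\Sigma_-\le\Sigma_+\le2\Sigma_-$. Define $\Phi$ by \eqref{eq:Phi} with $\vartheta$ in place of $\theta$, and let $J=\min\{H,|\vartheta|^{-1/2}\}$. Estimating the series term by term gives
\begin{equation}\label{eq:Phifacts}
\Phi(H)\asymp\frac{H^2J}{s^2},\qquad \int_0^H\Phi\asymp s\,\Phi(H),\qquad \Big|\frac{\Phi'(H)}{\Phi(H)}\Big|\lesssim\frac1s .
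\end{equation}
Note that $J\asymp H$ if $\vartheta\ge0$, and $s\asymp H$ if $\vartheta\le0$.

\begin{lemma}\label{lem:sum}
If $s$ exceeds a large constant, then $\Sigma_\pm(H)\asymp\Phi(H)$. If $s\to\infty$, $\vartheta\to0$ and $\nu$ converges weakly to a non-lattice law, then $\Sigma_\pm(H)/\Phi(H)\to1$.
\end{lemma}

In $s$, $\Sigma_\pm$ and $\Phi$, the rate is $\vartheta=\theta$ unless we say otherwise.

\section{Positive results via maximum likelihood}\label{sec:pos}

\begin{proposition}\label{prop:upper}
If $s(H,\theta)$ exceeds a large constant and $u\ge0$, then
\[
\Eml\le\Sigma_+(H+u)+CH^3\big(ne^{-H}+e^{-u/4}\big).
\]
Moreover, with probability at least $1-C(ne^{-H}+e^{-u/4})$, every cycle of $\ML\sd M^*$ has range at most $H+u$ from every root.
\end{proposition}

\begin{proof}
Let $D$ be a constant fixed below, and put $\eta=(H+D)^{-3}$ and $\vartheta=\theta_++\eta$. Define $\widetilde\Delta(e)=\Delta(e)+\eta$ and $\widetilde S_j=S_j+\eta j$. Then $e^{\theta t-S_t}\le e^{\vartheta t-\widetilde S_t}$. If $s(H,\theta)$ is large in terms of $D$, Lemma~\ref{lem:green}(a) applies to $\widetilde S$ with rate $\vartheta$ in strips of width $H$ and $H+D$. Its constants do not depend on $D$.

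Call a trajectory \emph{tame} if it never falls more than $H$ below its running maximum. Suppose that $\widetilde S_{\tau_1}\ge a$ at a stopping time $\tau_1$, and let $\tau_2\ge\tau_1$ be the first time that $\widetilde S>a+D$. For a tame trajectory, either $\tau_2=\tau_1$, or $\tau_2$ is the exit time from $[a-H,a+D]$ of a walk started within $D$ of the top. Therefore
\begin{equation}\label{eq:stage}
\bE\big[e^{\vartheta(\tau_2-\tau_1)};\ \tau_2<\infty,\ \text{tame up to }\tau_2\ \big|\ \mathcal F_{\tau_1}\big]\le C(1+D)\le e^{D/2},
\end{equation}
where we fix $D$ so that the last inequality holds.

Let $\cC$ be a cycle of $\ML\sd M^*$, with edges $e_1,\dots,e_t$. Since $\Delta(\cC)\ge0$, we have $\eta|\cC|\le\widetilde\Delta(\cC)$. Consider the recursion
\[
y_j=\min\big\{H,\ (y_{j-1}+\widetilde\Delta(e_j))_+\big\}.
\]
The map $y_0\mapsto y_t$ is continuous on $[0,H]$, so there is a periodic solution. Call $(y_{j-1}+\widetilde\Delta(e_j)-H)_+$ the \emph{overflow} at step $j$. By periodicity, $\widetilde\Delta(\cC)$ is at most the total overflow.

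\emph{Type 1: some $y_j$ vanishes.} Cut $\cC$ at the zeros of $y$. Remove the last edge of each piece, which carries no overflow. On what remains, $y_j=\widetilde S_j-(\max_{i\le j}\widetilde S_i-H)_+$, where $\widetilde S$ starts from $0$ at the beginning of the piece. So this profile is nonnegative and tame, and the overflow of the piece is $(\max\widetilde S-H)_+$.

For an integer $r\ge0$, an \emph{$r$-climb} is a path whose profile $\widetilde S$ is nonnegative, is tame, and exceeds $H+rD$ for the first time at its last step. The overflow of a piece is at most $D$ times the number of $r$ for which it begins with an $r$-climb. Apply \eqref{eq:tilt}, then Lemma~\ref{lem:green}(a) up to the exit from $[0,H]$, and then \eqref{eq:stage} $r$ times. This bounds the expected number of $r$-climbs by
\[
Cn\,e^{-H-rD}e^{rD/2}.
\]
Hence the sum of $\widetilde\Delta(\cC)$ over cycles of type 1 has expectation $O(ne^{-H})$. Each such cycle contains a $0$-climb, so the probability that one exists is also $O(ne^{-H})$.

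\emph{Type 2: no $y_j$ vanishes.} The total overflow now equals $\widetilde\Delta(\cC)>0$, so we can root $\cC$ at a vertex where $y=H$. Then $y_j=H+\widetilde S_j-\max_{i\le j}\widetilde S_i$. Thus the profile is tame and ends at its maximum.

Suppose that $rD<\widetilde\Delta(\cC)\le(r+1)D$. The profile passes the levels $D,2D,\dots,rD$. After that it stays in $[rD-H,(r+1)D]$ and ends within $D$ of the top. By \eqref{eq:cycles}, \eqref{eq:stage} and the first bound in Lemma~\ref{lem:green}(a), the expected number of such cycles is $O(e^{-rD/2})$. Hence the cycles of type 2 with $\widetilde\Delta(\cC)>u$ have expected number $O(e^{-u/4})$, and the sum of their values $\widetilde\Delta(\cC)$ also has expectation $O(e^{-u/4})$.

Dividing by $\eta$, we see that the cycles considered so far have expected total length $O(H^3(ne^{-H}+e^{-u/4}))$.

The remaining cycles are of type 2 with $\widetilde\Delta(\cC)\le u$. Every arc $\cA$ of such a cycle has $\widetilde\Delta(\cA)\ge-H$. Applying this to the complementary arc gives $\widetilde\Delta(\cA)\le H+u$. Since $\eta|\cC|\le u$, we get $|\Delta(\cA)|\le H+u$. So the range is at most $H+u$ from every root. The length of a cycle is twice its number of left vertices, and \eqref{eq:cycles} bounds the expected total length of these cycles by $\Sigma_+(H+u)$.
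\end{proof}

\section{Negative results via the posterior distribution}\label{sec:neg}

We prove two lower bounds. The first is used below and inside the window, and the second above it.

\begin{proposition}\label{prop:below}
If $s(H,\theta)$ exceeds a large constant, then $\Eopt\ge\Sigma_-(H)-CH^3(e^H/n)^{1/2}$.
\end{proposition}

\begin{proposition}\label{prop:above}
There is a constant $A$ with the following property. Let $\theta>0$, $H=L+A$ and $N=ne^{-H}$. Then every estimator satisfies, for all $a>0$,
\[
\P\{|\widehat M\sd M^*|\le aNH^3\}\lesssim\sqrt a+N^{-1/8}.
\]
\end{proposition}

\subsection{Switching along a cycle}

In this section, cycles are rooted at left vertices. A family of weights on live rooted cycles is \emph{symmetric} if
\[
Z_\cC=e^{\Delta(\cC)}F(S_0,\dots,S_t),
\]
where $F\ge0$ is invariant under the reversal $(S_j)\mapsto(S_{t-j}-S_t)$. Let $Y_v$ be the sum of $Z_\cC$ over cycles rooted at $v$, and let $Y=\sum_vY_v$.

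\begin{lemma}\label{lem:switch}
For bounded symmetric weights and any left vertex $v$, the following hold.
\begin{enumerate}
\item[(a)] $\Eopt\ge\frac n2(\E Y_v)^2/\E Y_v^2$.
\item[(b)] If all weights are at most one, then $\Eopt\ge n\big(\E Y_v-2\E\sum_{\cC\ne\cC'}Z_\cC Z_{\cC'}\big)$, where both cycles are rooted at $v$.
\item[(c)] If $Z_\cC=0$ for $|\cC|>T$, then $\E[Y;|\widehat M\sd M^*|\le a]\le\big(2(a+T)\,n\,\E Y_v^2\big)^{1/2}$ for every estimator.
\end{enumerate}
\end{lemma}

\begin{proof}
Replacing $M^*$ by $M^*\sd\cC$ exchanges the colors on $\cC$, reverses its direction, and reverses its profile. By \eqref{eq:bayes},
\[
\pi_G(M^*)Z_\cC=\sqrt{\pi_G(M^*)\pi_G(M^*\sd\cC)}\;F,
\]
and this quantity is unchanged by the replacement. So for every nonnegative function $\ell$ of a matching, which may also depend on $G$,
\begin{equation}\label{eq:switch}
\E\sum_{\cC\text{ rooted at }v}Z_\cC\,\ell(M^*)=\E\sum_{\cC\text{ rooted at }v}Z_\cC\,\ell(M^*\sd\cC).
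\end{equation}
Let $\ell_v(M)$ be half the number of edges of $\widehat M\sd M$ at $v$, capped at one. Then $\sum_v\ell_v(M)\le\frac12|\widehat M\sd M|$. The matchings $M^*$ and $M^*\sd\cC$ use different edges at $v$, so $\ell_v(M^*)+\ell_v(M^*\sd\cC)\ge1$. By \eqref{eq:switch},
\[
\E Y_v\le2\,\E[Y_v\ell_v(M^*)].
\]
Part (a) follows by Cauchy--Schwarz. For (b), use $Y_v\ell_v\le\ell_v+(Y_v-1)_+$ and
\[
(Y_v-1)_+\le Y_v^2-\sum_\cC Z_\cC^2 .
\]

For (c), note that if $M^*$ is within distance $a$ of $\widehat M$, then both $M^*$ and $M^*\sd\cC$ are within $a+T$. Taking $\ell(M)=\ell_v(M)\one\{|\widehat M\sd M|\le a+T\}$ in \eqref{eq:switch} gives
\[
\E[Y_v;|\widehat M\sd M^*|\le a]\le2\,\E\big[Y_v\ell_v(M^*);|\widehat M\sd M^*|\le a+T\big].
\]
Sum over $v$ and apply Cauchy--Schwarz, using $\sum_v\ell_v^2\le(a+T)/2$ on the last event.
\end{proof}

\subsection{Second-moment estimates}

Fix $H$ and $\gamma\ge0$. For a live cycle $\cC$ and a left vertex $v$ on it, define two sums over arcs of $\cC$:
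\[
U(\cC)=\sum_\cA e^{(|\Delta(\cA)|-H)/2},\qquad V(\cC,v)=\sum_{\cA\ni v}e^{(|\Delta(\cA)|-H)/2-\gamma|\cA|}\le U(\cC).
\]
Both are functions of the profile from $v$, and both are invariant under reversal. Suppose that the heights $x_j=x+S_j$ all lie in $[0,H]$. An arc with endpoints $i,j$ then has $|\Delta(\cA)|\le H+2-\rho(x_i)-\rho(x_j)+|S_t|$. With $\|j\|=\min\{j,t-j\}$, this gives
\begin{equation}\label{eq:UV}
U\lesssim e^{|S_t|/2}\Big(\sum_{j=0}^te^{-\rho(x_j)/2}\Big)^2,\qquad
V\lesssim e^{|S_t|/2}\Big(\sum_{j=0}^te^{-\rho(x_j)/2-\gamma\|j\|}\Big)^2 .
\end{equation}

Let $q_j:\mathbb R\to[0,e^{-\gamma}]$ vanish outside $[0,H]$ and depend on $j$ only through its parity. For $T\le\infty$ put
\[
\mathbf Q_zF=\sum_{1\le t\le T}e^{\theta t}\,\bE_z\Big[F(S_t)\prod_{j=1}^tq_j(S_j)\Big].
\]

\begin{lemma}\label{lem:overlap}
Suppose that $\mathbf Q_z[e^{-\,\cdot\,/2}]\lesssim m\rho(z)$ whenever $q_0(z)>0$. Then there is $\beta\asymp me^H/n$ with the following property. Let the weight of each rooted cycle of length $t$ satisfy
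\[
Z\lesssim\one\{t\le T\}\,e^{S_t/2}\int\prod_{j=0}^tq_j(x+S_j)\dd x .
\]
Condition on the scores of a live cycle $\cC$ with $\beta U(\cC)\le1/2$.
\begin{enumerate}
\item[(a)] For $v\in\cC$, the cycles $\cC'\ne\cC$ rooted at $v$ have expected total weight $O(\beta V(\cC,v))$.
\item[(b)] Suppose also that $Z=0$ unless $|S_t|\le1$, and that $\mathbf Q_z\one_I\lesssim mH\rho(z)$ for unit intervals $I$ and $q_0(z)>0$. Then the rooted cycles that meet $\cC$ and have their root outside $\cC$ have expected total weight $O(mH^3\beta U(\cC))$.
\end{enumerate}
\end{lemma}

\begin{proof}
A cycle contains the red edge at each of its vertices. So if $\cC'\ne\cC$ meets $\cC$, then $\cC'$ alternates between $r\ge1$ arcs $\cA_1,\dots,\cA_r$ of $\cC$ and $r$ \emph{bridges}. The arcs begin and end with red edges. The bridges begin and end with blue edges and use no edge of $\cC$. Given its endpoints and its number $t_{\mathsf b}$ of blue edges, a bridge can be chosen in at most $n^{t_{\mathsf b}-1}$ ways.

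(a) Let $\cA_1$ be the arc containing $v$. Split the factor $e^{\Delta(\cC')/2}$ among the arcs and the bridges. Assign each factor $q_j$ with $j\ge1$ to the edge that enters the $j$th vertex. From the factors on the arcs, keep only $e^{-\gamma|\cA_1|}$ and the condition that each bridge starts at a height $z$ with $q_0(z)>0$.

By \eqref{eq:tilt}, summing over all choices of a bridge started at height $z$ gives at most
\[
\frac Cn\,e^{z/2}\,\mathbf Q_z[e^{-\,\cdot\,/2}]\lesssim\frac mn\,\rho(z)e^{z/2}\lesssim\frac mn\,e^{H/2}.
\]
Apply this to the bridges from the last to the second. The starting height of the first bridge is $x$ plus a constant, and $\int_0^H\rho(z)e^{z/2}\dd z\lesssim e^{H/2}$. So the first bridge, together with the integral over $x$, obeys the same bound.

Each arc contributes at most $e^{H/2}e^{(|\Delta(\cA_i)|-H)/2}$. Summing over the arcs and over $r$ gives $O\big(\sum_{r\ge1}\beta V(\beta U)^{r-1}\big)=O(\beta V)$.

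(b) Now the root splits one bridge in two. The initial part runs from height $x$ to some height $y$. The final part runs from some height $z$ to a height $x'$ with $|x'-x|\le1$. After the change of measure, the two parts carry the factor
\[
n^{-1}e^{(x-y)/2}e^{(z-x')/2}\lesssim n^{-1}e^{-y/2}e^{z/2}.
\]
The final part contributes $O(mH\rho(z)e^{z/2})=O(mHe^{H/2})$. The other bridges are bounded as in (a). The initial part contributes $O(m\rho(x))$, whose integral over $x$ is $O(mH^2)$. So the split bridge costs $O(mH^3)$ times as much as an ordinary bridge, and the total is $O\big(mH^3\sum_{r\ge1}(\beta U)^r\big)$.
\end{proof}

\subsection{Lower bound below and inside the window}

\begin{proof}[Proof of Proposition~\ref{prop:below}]
Work in the strip $[0,H+1]$, with $q_j=\one_{[0,H+1]}$, $\gamma=0$ and $T=\infty$. By Lemma~\ref{lem:green}(a), Lemma~\ref{lem:overlap} applies with $m=1$, so $\beta\asymp e^H/n$. Since $\Sigma_-(H)\lesssim H^3$, we may assume that $\beta\le1/4$. Use the symmetric weights
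\[
Z_\cC=e^{S_t-|S_t|}\,\one\{R_t\le H,\ U(\cC)\le\beta^{-1/2}\}.
\]
We have $e^{S_t-|S_t|}\le\min\{1,e^{S_t/2}\}$ and $\one\{R_t\le H\}\le\int\prod_jq_j(x+S_j)\dd x$. So Lemmas~\ref{lem:switch}(b) and~\ref{lem:overlap}(a) give
\[
\Eopt\ge n\,\E Y_v\,(1-C\sqrt\beta).
\]

By \eqref{eq:cycles}, $n\,\E Y_v$ equals $\Sigma_-(H)$ apart from the losses due to $p_t$ and to the condition on $U$. Using $t^2\lesssim H^6e^{t/H^3}$ and Lemma~\ref{lem:green}(a), the first loss is at most
\[
\frac1n\sum_tt^2e^{\theta t}\,\bP_0\{R_t\le H\}\lesssim\frac{H^6}n\int_0^{H+1}\sum_te^{(\theta_++H^{-3})t}\,\bP_x\{\tau>t\}\dd x\lesssim\frac{H^{10}}n\lesssim H^3\beta .
\]
By Markov's inequality and \eqref{eq:UV}, the second loss is at most a constant times
\[
\sqrt\beta\int_0^{H+1}\sum_{i\le j\le t}e^{\theta t}\,\bE_x\big[e^{-\rho(S_i)/2}e^{-\rho(S_j)/2}e^{-|S_t-x|/2};\tau>t\big]\dd x .
\]
Use the Markov property at times $j$ and $i$. By Lemma~\ref{lem:green}(b), the sum over $t$ gives $O(H\rho(S_j))$. By Lemma~\ref{lem:green}(a), the sum over $j$ then gives $O(H\rho(S_i))$, and the sum over $i$ gives $O(H\rho(x))$. So the second loss is $O(H^3\sqrt\beta)$, and the proposition follows.
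\end{proof}

\subsection{Lower bound above the window}

\begin{proof}[Proof of Proposition~\ref{prop:above}]
We may assume that $N$ exceeds a large constant. Put
\[
m=N^{1/4},\qquad T=2mH^3,\qquad \gamma=H^{-3}.
\]
We use cycles of even length $t\in[T/2,T]$. Since $T^2/n\lesssim N^{-1/2}$, they have $p_t\ge1/2$. Their weights will come from a Doob transform of the walk.

\emph{Step 1: an approximate eigenfunction.} Let $\omega=\pi/(H-2)$, and write
\[
\E[e^{i\omega\zeta};|\zeta|\le H/4]=re^{i\omega\alpha}.
\]
By Taylor's formula and the third moment bound, $r=1-\theta_H+O(H^{-3})$ and we can take $\alpha=O(H^{-2})$. With indices taken modulo 2, define
\[
\phi_0(x)=\sin(\omega(x-1))\one_{[1,H-1]}(x),\quad \phi_1(x)=\phi_0(x-\alpha),\quad \psi_j(x)=\E\,\phi_{j+1}(x+(-1)^j\zeta).
\]
We claim that on $\{\phi_j>0\}$,
\begin{equation}\label{eq:psi}
\psi_j\ge r\phi_j,\qquad \psi_j\asymp\rho/H .
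\end{equation}
Indeed, $\phi_0(x)\ge\sin(\omega(x-1))$ on $[3-H,2H-3]$. Keeping only $|\zeta|\le H/4$ in the definition of $\psi_j$ gives the first bound. The upper bound on $\psi_j$ holds because $\phi_j$ is $\omega$-Lipschitz. For the lower bound near the boundary, note that Assumption~\ref{ass} gives $\P\{c\le\pm\zeta\le C\}\ge c$ for both signs.

Let $q_j=e^{-\theta}\phi_j/\psi_j$ on $\{\phi_j>0\}$, and let $q_j=0$ elsewhere. We have $\theta-\theta_H=\theta_L-\theta_H\gtrsim AH^{-3}$. So we can fix $A$ large enough that $q_j\le e^{-\theta}/r\le e^{-\gamma}$.

\emph{Step 2: the chain.} Let $(\xi_j)$ be the Markov chain whose step from $\xi_j$ is that of the walk, reweighted by $\phi_{j+1}(\xi_{j+1})/\psi_j(\xi_j)$. Give $\xi_0$ the density $\phi_0\psi_0/\mathcal Z$, where $\mathcal Z=\int\phi_0\psi_0\asymp H$. For $t\ge1$,
\begin{equation}\label{eq:chain}
\E F(\xi_0,\dots,\xi_t)=\frac1{\mathcal Z}\int\bE_x\Big[\phi_0(S_0)\phi_t(S_t)\prod_{j=1}^{t-1}\frac{\phi_j}{\psi_j}(S_j)\;F(S_0,\dots,S_t)\Big]\dd x .
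\end{equation}
It follows that $\xi_j$ has density $\phi_j\psi_j/\mathcal Z\lesssim\rho^2/H^3$. It also follows that, for even $t$, the law of $(\xi_0,\dots,\xi_t)$ is invariant under time reversal.

We check the hypotheses on $\mathbf Q$ in Lemma~\ref{lem:overlap}. For $F\ge0$ and the chain started at $z$, \eqref{eq:psi} gives
\begin{equation}\label{eq:Qchain}
e^{\theta t}\,\bE_z\Big[F(S_t)\prod_{j=1}^tq_j(S_j)\Big]=\psi_0(z)\,\E_z\frac{F(\xi_t)}{\psi_t(\xi_t)}\asymp\rho(z)\,\E_z\frac{F(\xi_t)}{\rho(\xi_t)} .
\end{equation}
Take $\vartheta=\theta_H-A_0H^{-3}$. For $t\le H^3$, the left side is at most $Ce^{\vartheta t}\bE_z[F(S_t);\tau>t]$. Hence
\[
\sum_{t\le H^3}\E_z\frac{F(\xi_t)}{\rho(\xi_t)}\lesssim\frac{\bG_zF}{\rho(z)},
\]
and the same holds for a start at an odd time. By Lemma~\ref{lem:green}, the right side is $O(1)$ for $F=e^{-\,\cdot\,/2}$ and $O(H)$ for $F=\one_I$, uniformly in $z$. Apply the Markov property of $\xi$ to $O(m)$ blocks of length $\lfloor H^3\rfloor$, and then use \eqref{eq:Qchain} again. This yields both hypotheses, so $\beta\asymp m/N$.

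\emph{Step 3: the first moment.} For a constant $D$, call $(\xi_0,\dots,\xi_{t/2})$ \emph{good} if
\[
\text{its range is at least }H-D,\qquad \sum_{j\le t/2}e^{-\rho(\xi_j)/2}\le Dm,\qquad \sum_{j\le t/2}e^{-\rho(\xi_j)/2-\gamma j}\le D .
\]
Since $\E e^{-\rho(\xi_j)/2}\lesssim H^{-3}$, each of the last two conditions fails with probability $O(1/D)$.

If the first condition fails, then $D<H$, and up to time $H^3$ the chain stays in $I=[D/2,H]$ or in $I=[0,H-D/2]$. These strips have slack of order $D$ at rate $\theta_H$. Let $\tau_I$ be the exit time of the walk from $I$. The probability that the chain stays in $I$ up to time $j$ decreases in $j$. So \eqref{eq:chain} and Lemma~\ref{lem:green}(a) bound its value at time $H^3$ by
\[
\frac C{H^3}\sum_{j\le H^3}\frac1H\int_Ie^{\theta_Hj}\,\bP_x\{\tau_I>j\}\dd x\lesssim\frac1D .
\]
Fix $D$ so that the half path is good with probability at least $1/2$.

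Given $\xi_{t/2}$, the two halves of $(\xi_0,\dots,\xi_t)$, read from the middle, are independent and identically distributed. Call the second half good if its reversal is. Cover $[0,H]$ by at most $H+1$ disjoint unit intervals $I$. Two applications of Cauchy--Schwarz give
\begin{equation}\label{eq:good}
\P\{\text{both halves good},\ |\xi_t-\xi_0|\le1\}\ge\sum_I\P\{\text{first half good},\ \xi_0\in I\}^2\ge\frac1{4(H+1)} .
\end{equation}
By \eqref{eq:UV}, on this event the profile $(\xi_j-\xi_0)$ belongs to
\[
\mathcal G=\{|S_t|\le1,\ R_t\ge H-D,\ U\le D'm^2,\ V\le D'\}
\]
for a constant $D'$, where $V$ is taken at the root. For $T/2\le t\le T$ define the symmetric weights
\[
Z_\cC=e^{S_t}\,\one_{\mathcal G}\int\phi_0(x)\phi_0(x+S_t)\prod_{j=1}^{t-1}q_j(x+S_j)\dd x,
\]
and let $Z_\cC=0$ for other lengths. By \eqref{eq:cycles}, \eqref{eq:chain} and \eqref{eq:good}, each even length in $[T/2,T]$ contributes at least $c/n$ to $\E Y_v$. Hence
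\[
\E Y\gtrsim T.
\]

\emph{Step 4: the second moment.} On $\mathcal G$, the integrand vanishes outside a set of $x$ of length at most $D$. So $Z_\cC\lesssim e^{-m}\lesssim m/N$. The weights meet the requirements of Lemma~\ref{lem:overlap}, because $\phi_0\le e^\theta q_0$. On $\mathcal G$ we have $V\lesssim1$ and $\beta U\lesssim m^3/N=N^{-1/4}$. Part (a) of that lemma gives
\[
n\,\E Y_v^2\lesssim\frac mN\,\E Y\lesssim\frac{(\E Y)^2}{NH^3}.
\]
Disjoint cycles have independent weights. For a cycle $\cC$ of positive weight, apply part (a) at each of its at most $T$ left vertices, using $V\le U$, and apply part (b) for the other roots. This gives
\[
\operatorname{Var}Y\lesssim TN^{-1/4}\,\E Y\lesssim N^{-1/4}(\E Y)^2 .
\]
Let $\mathcal B=\{|\widehat M\sd M^*|\le aNH^3\}$. By Lemma~\ref{lem:switch}(c),
\[
\P(\mathcal B)\le\frac{\E[Y;\mathcal B]+\sqrt{\operatorname{Var}Y}}{\E Y}\lesssim\Big(a+\frac T{NH^3}\Big)^{1/2}+N^{-1/8}\lesssim\sqrt a+N^{-1/8}.\qedhere
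\]
\end{proof}

\section{Proofs of the main theorems}\label{sec:main}

Write $h=\log n$. Theorem~\ref{thm:typical}(b) is Proposition~\ref{prop:above}, because $L\gtrsim1$ implies $NH^3\asymp nL^3e^{-L}$.

\begin{proof}[Proof of Theorems~\ref{thm:order} and~\ref{thm:exact}]
Let $A'$ be a large constant.

Suppose first that $L\ge h+A'$, and put $s_0=\min\{h,L-h\}$. Apply Proposition~\ref{prop:upper} with $H=h+\sqrt{s_0}$ and $u=\sqrt{s_0}$, and Proposition~\ref{prop:below} with $H=h-\sqrt{s_0}$. This gives
\[
\Sigma_-(h-\sqrt{s_0})-Ch^3e^{-\sqrt{s_0}/2}\le\Eopt\le\Eml\le\Sigma_+(h+2\sqrt{s_0})+Ch^3e^{-\sqrt{s_0}/4}.
\]
By \eqref{eq:Phifacts}, $\Phi(h)\asymp\Psi\gtrsim h^3/s_0^3$. So the two error terms are small relative to $\Phi(h)$ when $s_0$ is large. Also, shifting the argument of $\Phi$ by $O(\sqrt{s_0})$ changes it by a factor $1+O(s_0^{-1/2})$. Lemma~\ref{lem:sum} now gives Theorem~\ref{thm:order} in this case, and it gives Theorem~\ref{thm:exact}.

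Suppose next that $L\le h+A'$, so that $\Psi\asymp nL^3e^{-L}$. Let $D$ be a large constant. If $L\le2D$, then $\Eml\le2n\lesssim\Psi$. Otherwise apply Proposition~\ref{prop:upper} with $H=L-D$ and $u=0$, which gives
\[
\Eml\lesssim L^3(1+ne^{-L})\lesssim\Psi.
\]
If $L\le h-A'$, the lower bound follows from Theorem~\ref{thm:typical}(b) with a small constant $a$. If $|L-h|\le A'$, apply Proposition~\ref{prop:below} with $H=h-D$, where $D\ge2A'$. By Lemma~\ref{lem:sum},
\[
\Eopt\ge ch^3/D^2-Ch^3e^{-D/2},
\]
which is of order $h^3\asymp\Psi$ for a large enough constant $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:typical}(a)]
Here $s_0=\min\{h,L-h\}\to\infty$. By Proposition~\ref{prop:upper}, with high probability every cycle of $\ML\sd M^*$ has range at most $H=h+2\sqrt{s_0}$ from every root. By \eqref{eq:cycles}, the expected number of such cycles with $\Delta\ge0$ and length at least $t_0$ is at most
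\[
\sum_{t\ge t_0\text{ even}}t^{-1}e^{\theta t}\,\bE_0[\chi_+(S_t);R_t\le H].
\]
For $t\le h^2$ we have $e^{\theta t}\lesssim1$, and the Berry--Esseen theorem gives $\bE_0\chi_+(S_t)\lesssim t^{-1/2}$. These terms sum to $O(t_0^{-1/2})$.

For $t>h^2$, use $t^{-1}\le2\int_0^{h^{-2}}e^{-ty}\dd y$. By Lemma~\ref{lem:sum} and \eqref{eq:Phifacts} at rate $\vartheta=\theta_+-y$, these terms sum to at most
\[
C\int_0^{h^{-2}}\frac{h^3}{(s_0+h^3y)^2}\dd y\lesssim\frac1{s_0}\to0 .
\]
The cycles with $\Delta\ge0$ and length less than $t_0$ have bounded expected number. This proves tightness.

For the limit law, fix $t_0$ and $D$, and call a cycle \emph{short} if its length is less than $t_0$. By \eqref{eq:cycles}, the expected number of short cycles with $\Delta\ge0$ and some score outside $[-D,D]$ is $O_{t_0}(\nu\{|x|>D\})$. The expected number of short cycles with $\Delta=0$ tends to zero, because $\nu_\infty$ is atomless.

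Among the edges with scores in $[-D,D]$, each blue edge appears independently with probability $O_D(1/n)$. The union of intersecting distinct cycles has more blue edges than red ones, so the expected number of such unions of bounded size is $O_{D,t_0}(1/n)$. Hence, with high probability, the short cycles of this subgraph are disjoint. The joint factorial moments of the numbers of short cycles of each length with $\Delta>0$ therefore factor asymptotically. These numbers converge to independent Poisson variables. By \eqref{eq:cycles}, the means tend to $a_k$ as $D\to\infty$.

On the events above, every cycle of $\ML\sd M^*$ is one of these disjoint short cycles with $\Delta>0$. All of them occur, since switching an omitted one would increase the likelihood. Let $D\to\infty$ and then $t_0\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Here $\nu$ is the law of $\frac12\log\lambda-\frac12(\lambda-1/n)W$, where $W$ is exponential with rate $\frac12(\lambda+1/n)$. Thus
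\[
\sigma=\frac{\lambda-1/n}{\lambda+1/n},\qquad \theta=\log\frac{2\sqrt\lambda}{\lambda+1/n}=\frac\epsilon8+O\Big(\epsilon^2+\frac1n\Big).
\]
In part (b) we have $L=2\pi/\sqrt\epsilon+O(1)$. The claims on $\Eopt$ and $\Eml$ follow from Theorems~\ref{thm:order} and~\ref{thm:exact}.

In part (a), $a_k$ is the limiting expected number of cycles of length $2k$ whose blue weight is less than their red weight. Let $\Gamma_k$ be a sum of $k$ independent $\exp(4)$ variables. Then
\[
a_k=\frac1k\,\frac{\E\Gamma_k^k}{k!}=\frac1{2k}\binom{2k}k4^{-k}.
\]
Since $\sum_{k\ge1}\frac1{2k}\binom{2k}kx^k=\log\frac2{1+\sqrt{1-4x}}$, we get $\sum_{k\ge2}a_k=\log2-\frac14$. Now apply Theorem~\ref{thm:typical}(a).
\end{proof}

\appendix
\section{Random walk estimates}\label{app:walk}

Let $\kappa(y)=\E(\zeta-y)_+$ for $y\ge0$, and $\kappa(y)=\E(y-\zeta)_+$ for $y<0$. This function is 1-Lipschitz, with $\int\kappa=\sigma^2/2$ and $\int|y|\kappa(y)\dd y\lesssim1$. By Cauchy--Schwarz, $\kappa(0)=\frac12\E|\zeta|\ge\sigma^4/(2\E|\zeta|^3)$, so $\kappa\ge c$ on $[-c,c]$. If $u$ is Lipschitz and $u''$ is a finite signed measure, Taylor's formula gives
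\begin{equation}\label{eq:tanaka}
\cD u(z):=u(z)-\E u(z\pm\zeta)=-\int\kappa(\pm(y-z))\,u''(\mathrm dy).
\end{equation}
Inside $\bG_x$, the sign at time $t$ is always that of step $t+1$. Put
\[
b(y)=e^{-y/4}+\E(|\zeta|+2-y)_+\quad(y\ge0),\qquad \bar b(z)=b(z)+b(H-z).
\]
The function $b$ is decreasing, $\kappa(\pm y)\le b(y)\lesssim(1+y)^{-2}$, and $\int_0^\infty(1+y)b(y)\dd y\lesssim1$. Moreover $\rho e^{-\rho/2}\lesssim\bar b$. The probability of leaving $[0,H]$ from $z$ in one step is at most $\bar b(z)$, with or without drift.

\subsection{Proof of Lemma~\ref{lem:green}}

\emph{Part (a).} It suffices to prove
\begin{equation}\label{eq:fine}
\bG_x\bar b\lesssim1+\rho(x)/s,\qquad \bG_x1\lesssim H^2\rho(x)/s .
\end{equation}
By monotonicity we may assume that $0\le\vartheta<\theta_H$. Until the last step, truncate the sum defining $\bG_x$ at a finite time. Include the drift in $\cD$; this changes $\cD u$ by at most $H^{-3}$ times the Lipschitz constant of $u$. For $u\ge0$ on $\mathbb R$, summation by parts gives
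\begin{equation}\label{eq:parts}
\bG_x[\cD u]\le u(x)+\vartheta\,\bG_xu .
\end{equation}
We apply this to three functions.

For a constant $y_0\ge1$, let $w=0$ on $(-\infty,-y_0]$, and let $w'(z)=\int_z^\infty b(y\vee y_0)\dd y$ for $z>-y_0$. Then $w$ is bounded, and the only positive part of $w''$ is an atom of mass $O(1/y_0)$ at $-y_0$. For $z\ge0$, \eqref{eq:tanaka} gives
\[
w(z)-\E w(z\pm\zeta)\ge c\,b(z\vee y_0)-\frac C{y_0}\,b(z+y_0),
\]
with $c,C$ independent of $y_0$. Fix $y_0$ large. The right side is then at least a constant times $b(z)$. Now set
\[
u_1(z)=w(z)+w(H-z),\qquad u_2(z)=(z(H-z))_+,\qquad u_3(z)=H\sin(\pi z/H)\one_{[0,H]}(z).
\]
We have $u_2''=-2\one_{[0,H]}+H(\delta_0+\delta_H)$ and $u_3''=-\pi^2H^{-2}u_3+\pi(\delta_0+\delta_H)$. So on $[0,H]$,
\[
\cD u_1\ge c\bar b-CH^{-3},\qquad \cD u_2\ge c-H\bar b,\qquad \cD u_3\ge\theta_Hu_3-CH^{-2}-\pi\bar b .
\]
Also $u_1\lesssim1$, $u_2\lesssim Hu_3\lesssim H\rho$ and $\vartheta\lesssim H^{-2}$. Therefore \eqref{eq:parts} yields
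\begin{align*}
\bG_x\bar b&\lesssim1+H^{-2}\bG_x1,\\
\bG_x1&\lesssim H\rho(x)+H^{-1}\bG_xu_3+H\,\bG_x\bar b,\\
sH^{-3}\,\bG_xu_3&\lesssim\rho(x)+H^{-2}\bG_x1+\bG_x\bar b .
\end{align*}
Substitute the first and third lines into the second, and use $s\lesssim H$. This gives
\[
\bG_x1\lesssim H^2\rho(x)/s+s^{-1}\bG_x1.
\]
For $s\ge A_0$ the last term can be absorbed. Removing the truncation proves \eqref{eq:fine}.

\emph{Part (b).} Now there is no drift, and $\vartheta$ may be negative. Let $\Lambda=H/s$ and $\omega^2=2\vartheta/\sigma^2$. The Dirichlet Green function of $-\partial^2-\omega^2$ on $[0,H]$ is
\[
\Gamma(x,y)=\frac{\sin(\omega(x\wedge y))\,\sin(\omega(H-x\vee y))}{\omega\sin(\omega H)}.
\]
For $\vartheta<0$ this is read with hyperbolic sines, and for $\vartheta=0$ as a limit. Extend $\Gamma$ by zero outside $[0,H]^2$. From the formula, $u=\Gamma(\cdot,y)$ has Lipschitz constant $O(\Lambda)$, and $0\le u\lesssim\Lambda J$. For $0<y<H$ we have
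\[
u''=-\omega^2u-\delta_y+u'(0+)\delta_0-u'(H-)\delta_H.
\]
So \eqref{eq:tanaka} gives, for $z\in[0,H]$,
\[
\cD u(z)=\kappa(\pm(y-z))+\vartheta u(z)+O\big(\Lambda(|\vartheta|+\bar b(z))\big).
\]
This also holds for $y\notin(0,H)$, since then $u=0$ and $\kappa(\pm(y-z))\le\bar b(z)$.

Because $u$ vanishes outside $[0,H]$, summation by parts is now exact:
\[
\bG_x[\cD u]=e^{-\vartheta}u(x)+(1-e^{-\vartheta})\bG_xu.
\]
We have $|\vartheta|u\lesssim\Lambda$. We also have $|\vartheta|\bG_x1\lesssim1+\rho(x)/s$, by \eqref{eq:fine} if $\vartheta\ge0$ and by a geometric series otherwise. Hence, for every $y\in\mathbb R$,
\begin{equation}\label{eq:identity}
\bG_x\big[\kappa(\pm(y-\cdot))\big]=e^{-\vartheta}\Gamma(x,y)+O\big(\Lambda(1+\rho(x)/s)\big).
\end{equation}
The right side is $O(\Lambda\rho(x))=O(H\rho(x))$. Since $\kappa\ge c$ on $[-c,c]$, part (b) follows. \qed

\subsection{Proof of Lemma~\ref{lem:sum}}

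If $\vartheta$ is negative and bounded away from zero, then $\Sigma_\pm(H)$ and $\Phi(H)$ are both of order one for large $H$. So we may assume that $|\vartheta|$ is small. We first compare the integrals
\[
\cT_\pm(H)=\int_0^H\Sigma_\pm,\qquad \cI(H)=\int_0^H\Phi=\sum_{j\ge1}\frac1{j^2\theta_H-\vartheta}=\frac2{\sigma^2}\int_0^H\Gamma(x,x)\dd x .
\]
The last equality is the eigenfunction expansion of $\Gamma$. By \eqref{eq:Phifacts}, $\cI(H)\asymp H\Lambda J$.

Consider any sequence with $s\to\infty$ and $\vartheta\to0$. Along it $\Lambda/J\to0$ and $J\to\infty$. For $i=0,1$ define measures on $\mathbb R$ by
\[
\mathfrak m_i(\mathrm dz)=\frac1{\cI(H)}\int_0^H\sum_{t\equiv i\ (\mathrm{mod}\ 2)}e^{\vartheta t}\,\bP_x\{S_t-x\in\mathrm dz,\ \tau>t\}\dd x .
\]
The set of starting points for which a trajectory stays in $[0,H]$ has length $(H-R_t)_+$. So
\[
\cT_\pm(H)/\cI(H)=\int\chi_\pm\dd\mathfrak m_0+o(1),
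\]
where the error comes from $t=0,2$. Integrating \eqref{eq:identity} at $(x,x+y)$ over $x$ shows that
\begin{equation}\label{eq:normal}
\int\kappa(y-z)\,\mathfrak m_0(\mathrm dz)+\int\kappa(z-y)\,\mathfrak m_1(\mathrm dz)
\end{equation}
is $O(1)$ uniformly in $y$, and equals $\sigma^2/2+o(1)$ at $y=0$. In particular, the $\mathfrak m_i$ give uniformly bounded mass to unit intervals.

Pass to a subsequence along which $\nu$ converges weakly and the $\mathfrak m_i$ converge vaguely, and keep the same notation for the limits. The third moment bound implies that $\sigma$ and $\kappa$ converge. Since $\kappa(y)\lesssim(1+|y|)^{-2}$, the value of \eqref{eq:normal} at $y=0$ passes to the limit.

Before the limit, $\mathfrak m_1$ differs from $e^\vartheta\mathfrak m_0*\mathrm{law}(\zeta)$ only by the mass that leaves the strip. The same holds for $\mathfrak m_0$ and $e^\vartheta\mathfrak m_1*\mathrm{law}(-\zeta)$, apart from the term $t=0$. By \eqref{eq:fine}, these differences have total mass $O(H\Lambda/\cI(H))=O(1/J)\to0$. So in the limit,
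\[
\mathfrak m_1=\mathfrak m_0*\mathrm{law}(\zeta),\qquad \mathfrak m_0=\mathfrak m_0*\mathrm{law}(\zeta_1-\zeta_2).
\]
By the normalization at $y=0$, we have $\mathfrak m_0\ne0$, and so $\int\chi_-\dd\mathfrak m_0>0$. Thus $\cT_\pm/\cI$ cannot tend to $0$ or $\infty$ along any such sequence. It follows that $\cT_\pm\asymp\cI$ whenever $s$ is large and $|\vartheta|$ is small.

Suppose now that the limit of $\nu$ is non-lattice. The Choquet--Deny theorem \cite{CD} states that a bounded continuous function on $\mathbb R$ fixed by convolution with a probability measure is invariant under translation by every point of its support. Apply it to the convolutions of $\mathfrak m_0$ with continuous functions of compact support. The support of $\zeta_1-\zeta_2$ generates a dense subgroup, so $\mathfrak m_0=\mathfrak m_1$ is a multiple of Lebesgue measure. By \eqref{eq:normal}, the multiple is $1/2$. Since $\int\chi_\pm=2$, we conclude that $\cT_\pm/\cI\to1$.

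It remains to differentiate. As $\Sigma_\pm$ is nondecreasing, for $0<y\le H$ we have
\[
\frac{\cT_\pm(H)-\cT_\pm(H-y)}y\le\Sigma_\pm(H)\le\frac{\cT_\pm(H+y)-\cT_\pm(H)}y .
\]
Take $y=\varepsilon s$ with $\varepsilon$ small. By \eqref{eq:Phifacts}, this gives $\Sigma_\pm\lesssim\Phi$. In the non-lattice case it gives $\Sigma_\pm/\Phi=1+O(\varepsilon)+o(1)$, and we let $\varepsilon\to0$.

For the general lower bound, fix a small constant $\varepsilon$. If $s\ge\varepsilon H$, take $y=H$ to get $\Sigma_\pm(H)\ge\cT_\pm(H)/H\gtrsim\varepsilon\Phi(H)$. Otherwise $\vartheta>0$, and we take $y=s/(2\varepsilon)<H/2$. The slack at $H-y$ is at least $cs/\varepsilon$, so $\cT_\pm(H-y)\lesssim\varepsilon H^3/s$, whereas $\cT_\pm(H)\asymp H^3/s$. For small $\varepsilon$ we get $\cT_\pm(H-y)\le\cT_\pm(H)/2$, and again $\Sigma_\pm(H)\gtrsim\varepsilon\Phi(H)$. \qed

\section{Constant likelihood ratio}\label{app:flat}

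\begin{proof}[Proof of Theorem~\ref{thm:flat}]
Every live cycle now has $\Delta=0$. A red edge is live with probability $e^{\theta+\mu}$, and a blue edge with probability $e^{\theta-\mu}/n$. Formulas \eqref{eq:tilt} and \eqref{eq:cycles} and Lemma~\ref{lem:switch} remain valid.

\emph{Upper bound.} We have $\Eml\le2n\,\P\{v\text{ lies on a live cycle}\}$. If $\theta<-n^{-1/3}$, then \eqref{eq:cycles} bounds this by $C/|\theta|$. Otherwise let $r=\lceil\min\{n^{1/3},|\theta|^{-1}\}\rceil$, and contract every red edge to a vertex. By \eqref{eq:cycles}, $v$ lies on a live cycle with at most $2r+1$ vertices with probability $O(r/n)$.

Suppose that the shortest live cycle through $v$ is longer. Then the forward breadth-first search from $v$ survives $r$ generations. So does the backward search from $v$ that avoids the vertices found by the first search. Reveal whether a red edge is live only when a search reaches it. The two searches are then dominated by independent Galton--Watson processes with offspring law $\mathrm{Bin}(n,e^{2\theta}/n)$. Each survives $r$ generations with probability $O(\theta_++1/r)$. Hence
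\[
\Eml\lesssim r+n(\theta_++1/r)^2\lesssim n^{1/3}+n\theta_+^2,
\]
which is of the claimed order for $\theta\ge-n^{-1/3}$.

\emph{Lower bound.} Use the symmetric weights $Z_\cC=e^{-\theta_+|\cC|}\one\{T\le|\cC|\le2T\}$. For a small constant $c_0$, take
\[
T=\max\big\{4,\ c_0\min\{n^{1/3},|\theta|^{-1}\}\big\}\ \text{ if }\theta\le n^{-1/3},\qquad T=c_0\sqrt{n\theta}\ \text{ otherwise}.
\]
By \eqref{eq:cycles}, $\E Y_v\gtrsim T/n$.

Condition on a cycle $\cC$ through $v$ being live, and split any other cycle through $v$ into arcs and bridges, as in Lemma~\ref{lem:overlap}. Each bridge contributes $O(T/n)$. Let $T'=\min\{T,1/\theta_+\}$. The sum of $e^{-\theta_+|\cA|}$ is $O(TT')$ over all arcs of $\cC$, and $O(T'^2)$ over the arcs containing $v$. Since $T^2T'/n$ is small, the series over the number of arcs converges, and
\[
\E Y_v^2\lesssim\big(e^{-\theta_+T}+TT'^2/n\big)\,\E Y_v .
\]
If $\theta\le n^{-1/3}$, the factor in parentheses is $O(1)$, and Lemma~\ref{lem:switch}(a) gives $\Eopt\gtrsim T$. Otherwise $e^{-\theta T}\le1/(\theta T)\lesssim T/(n\theta^2)$. The factor is then $O(T/(n\theta^2))$, and $\Eopt\gtrsim n\theta^2$.
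\end{proof}

\begin{thebibliography}{99}
\bibitem{BD} E.~Brunet and B.~Derrida. Shift in the velocity of a front due to a cutoff. \emph{Phys. Rev. E} 56, 1997.
\bibitem{CDL} Z.~Chen, S.~Dhara and A.~Lonkar. Improved recovery of planted spanning trees and perfect matchings via noisy maximum likelihood. arXiv:2612.03335, 2026.
\bibitem{CKKVZ} M.~Chertkov, L.~Kroc, F.~Krzakala, M.~Vergassola and L.~Zdeborov\'a. Inference in particle tracking experiments by passing messages between images. \emph{Proc. Natl. Acad. Sci. USA} 107, 2010.
\bibitem{CD} G.~Choquet and J.~Deny. Sur l'\'equation de convolution $\mu=\mu*\sigma$. \emph{C. R. Acad. Sci. Paris} 250, 1960.
\bibitem{Ding} J.~Ding. Scaling window for mean-field percolation of averages. \emph{Ann. Probab.} 41:4407--4427, 2013.
\bibitem{DSW} J.~Ding, N.~Sun and D.~B.~Wilson. Supercritical minimum mean-weight cycles. arXiv:1504.00918, 2015.
\bibitem{DWXY} J.~Ding, Y.~Wu, J.~Xu and D.~Yang. The planted matching problem: Sharp threshold and infinite-order phase transition. arXiv:2103.09383, 2021.
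\bibitem{GSXY} J.~Gaudio, C.~Sandon, J.~Xu and D.~Yang. ``All-something-nothing'' phase transitions in planted $k$-factor recovery. 2025.
\bibitem{LS} T.~{\L}uczak and T.~G.~Seierstad. The critical behavior of random digraphs. \emph{Random Structures Algorithms} 35, 2009.
\bibitem{MW} C.~Mathieu and D.~B.~Wilson. The min mean-weight cycle in a random network. arXiv:1201.3955, 2012.
\bibitem{MMX} M.~Moharrami, C.~Moore and J.~Xu. The planted matching problem: Phase transitions and exact results. \emph{Ann. Appl. Probab.} 31:2663--2720, 2021.
\bibitem{SSZ} G.~Semerjian, G.~Sicuro and L.~Zdeborov\'a. Recovery thresholds in the sparse planted matching problem. arXiv:2005.11274, 2020.
\end{thebibliography}

\end{document}
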